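\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks

\title{Smyth's Conjecture on the Mahler Measure of Trinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda=1.381356\ldots$ be the Mahler measure of $1+x+y$. Smyth conjectured a rule, involving only parities, signs and $n+k$ modulo $3$, that decides whether the Mahler measure of $z^n\pm z^k\pm1$ with $\gcd(n,k)=1$ lies below $\lambda$. Flammang proved the rule for $n$ large in terms of $k$. We prove it for all $n$ and $k$. We also obtain a two-term expansion of the measure with an explicit error of order $n^{-4}$, uniformly in $k$.

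Following the recent proof of Mockenhaupt's majorant conjecture, we write the difference of the logarithmic measures as a series of resonant Fourier modes on the two-torus. Each mode is an integral of three Bessel functions. We extract two leading terms from every mode, sum them exactly, and show that they outweigh the remainder in degrees above five. The lower degrees are treated directly.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\T$ be the unit circle. All integrals over $\T^m$ are taken with respect to the Haar probability measure. The Mahler measure of a nonzero polynomial $P$ in $m$ variables is
\[
  M(P):=\exp\int_{\T^m}\log|P| .
\]
For a monic polynomial in one variable it equals $\prod\max(1,|\alpha|)$, taken over the roots. Smyth~\cite{Sm} evaluated
\[
  \lambda:=M(1+x+y)=\exp\Big(\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})\Big)=1.381356\ldots .
\]
This number is the limit of the Mahler measures of the trinomials
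\[
  f(z)=z^n+uz^k+v,\qquad 0<k<n,\quad u,v\in\{1,-1\},
\]
as $n\to\infty$ with $\gcd(n,k)=1$; see~\cite{Bo,La}. Coprimality is a normalization, because $M(f(z^g))=M(f)$.

Some of these measures lie below $\lambda$ and some lie above it. Smyth proposed the following rule, which is recorded in~\cite{Fl}. For coprime $n$ and $k$ with $k<n/2$,
\begin{equation}\label{eq:conj}
\begin{aligned}
  M(z^n+z^k+1)<\lambda&\iff 3\mid n+k,\\
  M(z^n-z^k+1)<\lambda&\iff 3\nmid n+k &&(n\text{ odd}),\\
  M(z^n-z^k-1)<\lambda&\iff 3\nmid n+k &&(n\text{ even}).
\end{aligned}
\end{equation}
The margin can be very small: $M(z^4-z-1)=1.38027\ldots$.

Boyd~\cite{Bo} found the term of order $n^{-2}$ in $\log M(z^n+z+1)$. Duke~\cite{Du} extended this to $z^n+z^k+1$, with an error $O(k/n^3)$. Flammang~\cite{Fl} treated all three families and proved~\eqref{eq:conj} for $n$ sufficiently large in terms of $k$. Verger-Gaugry~\cite{VG} studied the family $z^n+z-1$ through expansions of its roots, and Condon~\cite{Co} gave asymptotic expansions of $\log M(P(z,z^n))$ for more general $P$. These results leave infinitely many cases of~\eqref{eq:conj} undecided. In particular, when $k$ is comparable to $n$, Duke's error term has the same order as his main term. To our knowledge the conjecture has remained open.

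We prove it in a form that covers all choices of signs. Put
\[
  \eps:=u^nv^{n-k}\in\{1,-1\}.
\]

\begin{theorem}\label{thm:main}
Let $f=z^n+uz^k+v$ with $0<k<n$ and $\gcd(n,k)=1$. Then $M(f)<\lambda$ if
\[
  \eps=1\ \text{ and }\ 3\mid n+k,\qquad\text{or}\qquad \eps=-1\ \text{ and }\ 3\nmid n+k .
\]
In all other cases $M(f)>\lambda$.
\end{theorem}

\begin{corollary}\label{cor:smyth}
Smyth's conjecture~\eqref{eq:conj} is true.
\end{corollary}

\begin{proof}
The first family has $\eps=1$ and the second has $\eps=-1$. In the third, $n$ is even, so $n-k$ is odd and $\eps=-1$.
\end{proof}

Theorem~\ref{thm:main} rests on a uniform expansion. Set
\[
  \Delta:=\log M(f)-\log\lambda,\qquad Q:=n^2-nk+k^2,\qquad N:=\tfrac12(n-2k)(n+k)(2n-k).
\]
Define $j\in\{0,\dots,5\}$ by
\[
  j\equiv n+k\pmod 3,\qquad (-1)^j=\eps ,
\]
and let $\alpha_j,\beta_j$ be given by the table
\begin{equation}\label{eq:table}
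\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
 j&0&1&2&3&4&5\\ \hline
 \alpha_j&-\frac{\sqrt3\pi}{6}&-\frac{\sqrt3\pi}{36}&\frac{\sqrt3\pi}{18}&\frac{\sqrt3\pi}{12}&\frac{\sqrt3\pi}{18}&-\frac{\sqrt3\pi}{36}\\
 \beta_j&0&-\frac{5\pi^2}{81}&-\frac{4\pi^2}{81}&0&\frac{4\pi^2}{81}&\frac{5\pi^2}{81}
\end{array}
\end{equation}
In this notation, Theorem~\ref{thm:main} says that $\Delta$ always has the sign of $\alpha_j$.

\begin{theorem}\label{thm:exp}
If $0<k<n/2$ and $\gcd(n,k)=1$, then
\[
  \left|\Delta-\frac{\alpha_j}{Q}-\frac{\beta_jN}{Q^3}\right|\le\frac{1.77}{(n-k-1)\,Q^{3/2}} .
\]
\end{theorem}

We record two consequences. The first restates the rule without any coprimality assumption. The passage from congruences to resultants is elementary, and we do not claim it as new; compare the second criterion in~\cite{Fl}.

\begin{corollary}\label{cor:res}
Let $f=z^n\pm z^k\pm1$ with $0<k<n$, and let $f^*(z)=z^nf(1/z)$. Then $M(f)<\lambda$ if and only if $|\Res(f,f^*)|\le1$.
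\end{corollary}

The second shows that the measures accumulate at the same rate on the two sides of $\lambda$. By Lemma~\ref{lem:G} below, $\Delta$ depends only on $(n,k,\eps)$.

\begin{corollary}\label{cor:count}
Let $\mathcal N_\pm(\delta)$ be the number of triples $(n,k,\eps)$ with $0<k\le n/2$, $\gcd(n,k)=1$ and $\pm\Delta>\delta$. Then, as $\delta\to0^+$,
\[
  \mathcal N_+(\delta)\sim\mathcal N_-(\delta)\sim\frac1{16\,\delta}.
\]
\end{corollary}

\textbf{Proof strategy.} We adapt the method by which Pan, You, Wang, Zhou, Zhang and Chen~\cite{P} proved Mockenhaupt's conjecture on $L^p$ norms of trinomials. They lift the trinomial to $\T^2$, identify its resonant modes with integrals of three Bessel functions, and evaluate these with the formulas of Neumann and Weber--Schafheitlin. The Mahler measure corresponds to the exponent $p=0$. With $a=k$, $b=n-k$ and $\sigma=(-1)^n\eps$, the method gives
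\begin{equation}\label{eq:series}
  \Delta=-2\sum_{q\ge1}\sigma^qI(qa,qb),\qquad
  I(a,b):=\int_0^\infty J_a(t)J_b(t)J_{a+b}(t)\,\frac{dt}{t}.
\end{equation}

Two features differ from~\cite{P}. The orders $a$ and $b$ are arbitrary, so Neumann's formula in general produces an oscillating weight. Also, the modes decay only like $q^{-2}$. We therefore expand every mode to two terms and sum these terms with their signs. Only the remainders are estimated in absolute value.

Series equivalent to~\eqref{eq:series}, and their analysis by integration by parts, go back to Boyd~\cite{Bo} and Duke~\cite{Du}. To obtain uniformity we reduce each mode to a single integral governed by the \emph{middle} order $b$, and we integrate by parts against amplitude and oscillation together. The resulting remainder kernel is a rational function that can be bounded explicitly for all $a\le b$. This settles every case with $b\ge4$. For $(a,b)=(1,2)$ and $(2,3)$ two of the orders are adjacent, and the first mode dominates the tail as in~\cite{P}. The remaining polynomials have degree two or four.

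\section{From the Mahler measure to resonant Fourier modes}\label{sec:modes}

Assume $\gcd(n,k)=1$. Replacing $f$ by
\[
  vf^*(z)=z^n+uvz^{n-k}+v
\]
changes neither $M(f)$, nor $\eps$, nor whether $3$ divides $n+k$. We may therefore assume $k\le n/2$. We write
\[
  a:=k,\qquad b:=n-k,\qquad d:=b-a,\qquad \sigma:=(-1)^n\eps .
\]
Since $d\equiv n\pmod2$ and $d\equiv n+k\equiv j\pmod3$, we have
\begin{equation}\label{eq:phase}
  \sigma e^{i\pi d/3}=\eps\, e^{4\pi id/3}=(-1)^je^{4\pi ij/3}=e^{i\pi j/3}.
\end{equation}

Let $\Lambda(X,Y):=\log|1+X+Y|$ on $\T^2$. This function is at most $\log3$, and its integral in $Y$ is $\log^+|1+X|\ge0$ by Jensen's formula. Hence $\Lambda\in L^1(\T^2)$. Put
\[
  \gamma(r,s):=\int_{\T^2}\Lambda(X,Y)X^{-r}Y^{-s}\,dX\,dY,\qquad (r,s)\in\mathbb Z^2 .
\]
Then $\gamma(0,0)=\log\lambda$. Also $\gamma(-r,-s)=\gamma(r,s)$, because $\Lambda(\bar X,\bar Y)=\Lambda(X,Y)$.

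Since $\Lambda$ is unbounded, its Fourier series does not converge absolutely. We therefore average along the relevant curves first and expand afterwards.

\begin{lemma}\label{lem:G}
There is a continuous function $G$ on $\T$, depending only on $a$ and $n$, such that
\[
  \log M(f)=G(\eps),\qquad \widehat G(q)=\gamma(-qn,qa)\quad(q\in\mathbb Z).
\]
\end{lemma}

\begin{proof}
Choose integers $r,s$ with $as-nr=1$. The map
\[
  (z,w)\longmapsto(X,Y)=(z^aw^r,\,z^nw^s)
\]
is an automorphism of $\T^2$, and $w=X^{-n}Y^a$. Define
\[
  G(w):=\int_\T\log|1+w^rz^a+w^sz^n|\,dz .
\]
The polynomial in $z$ has a unimodular leading coefficient, and its roots vary continuously with $w$. Thus $G$ is continuous. Automorphisms preserve Haar measure, so
\[
  \widehat G(q)=\int_{\T^2}\Lambda(X,Y)\,(X^{-n}Y^a)^{-q}\,dX\,dY=\gamma(-qn,qa).
\]
The point $(u/v,1/v)$ is the image of some $(z_0,w_0)$, where $w_0=u^{-n}v^{n-a}=\eps$. For $z\in\T$,
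\[
  |f(z)|=\big|1+(u/v)z^a+(1/v)z^n\big|=\big|1+w_0^r(z_0z)^a+w_0^s(z_0z)^n\big| .
\]
Taking logarithms and integrating in $z$ gives $\log M(f)=G(\eps)$.
\end{proof}

A continuous function with absolutely summable Fourier coefficients equals its Fourier series everywhere. This gives the following reduction, whose hypothesis will follow from Proposition~\ref{prop:mode}.

\begin{proposition}[Resonant modes]\label{prop:res}
If $\sum_{q\ge1}|\gamma(-qn,qa)|<\infty$, then
\[
  \Delta=2\sum_{q\ge1}\eps^q\,\gamma(-qn,qa).
\]
\end{proposition}

\section{Bessel representation of the modes}\label{sec:bessel}

In this section $a$ and $b$ are arbitrary positive integers. For integer $m$ and $t>0$ we use the standard facts
\[
  J_{-m}=(-1)^mJ_m,\qquad |J_m(t)|\le1,\qquad J_m(t)=O_m(t^{-1/2}),\qquad J_m(t)=O_m(t^{|m|});
\]
see~\cite[Chapter~10]{DLMF}.

\subsection{The logarithm as a Bessel integral}

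The next identity is~\cite[Lemma~3.2]{P}. We include its short proof.

\begin{lemma}\label{lem:triple}
For $t>0$ and $(r,s)\in\mathbb Z^2$,
\[
  \int_{\T^2}J_0\big(t|1+X+Y|\big)X^{-r}Y^{-s}\,dX\,dY=(-1)^{r+s}J_r(t)J_s(t)J_{r+s}(t).
\]
\end{lemma}

\begin{proof}
Bessel's integral gives, for $\zeta\in\T$,
\[
  \int_\T e^{it\Re(\bar\zeta X)}X^{-r}\,dX=i^rJ_r(t)\zeta^{-r}.
\]
It also gives $J_0(t|P|)=\int_\T e^{it\Re(\bar\zeta P)}d\zeta$ for every $P\in\mathbb C$. Take $P=1+X+Y$ and integrate first in $X$ and $Y$. The result is
\[
  i^{r+s}J_r(t)J_s(t)\int_\T e^{it\Re\zeta}\zeta^{-r-s}\,d\zeta=i^{2(r+s)}J_r(t)J_s(t)J_{r+s}(t).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gamma}
With $I(a,b)$ as in~\eqref{eq:series},
\[
  \gamma(-a-b,\,a)=-(-1)^{a+b}I(a,b).
\]
\end{proposition}

\begin{proof}
For $x>0$,
\begin{equation}\label{eq:frullani}
  \int_0^\infty\frac{J_0(t)-J_0(xt)}{t}\,dt=\lim_{\eta\to0^+}\int_\eta^{x\eta}\frac{J_0(t)}{t}\,dt=\log x .
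\end{equation}
If $x\le3$, the integrand is bounded by $2$ on $(0,1)$, since $|J_0'|=|J_1|\le1$. The integral of its modulus over $(1,\infty)$ is at most
\[
  \int_1^\infty\frac{|J_0(t)|}{t}\,dt+\int_x^\infty\frac{|J_0(t)|}{t}\,dt\le C+|\log x| ,
\]
with an absolute constant $C$. Because $\Lambda\in L^1(\T^2)$, we may put $x=|1+X+Y|$ in~\eqref{eq:frullani} and compute Fourier coefficients under the integral sign. The term $J_0(t)$ contributes only to the zero mode. Hence, by Lemma~\ref{lem:triple},
\[
  \gamma(r,s)=-(-1)^{r+s}\int_0^\infty J_r(t)J_s(t)J_{r+s}(t)\,\frac{dt}{t},\qquad (r,s)\ne(0,0).
\]
For $(r,s)=(-a-b,a)$ we have $(-1)^{r+s}=(-1)^b$ and $J_rJ_sJ_{r+s}=(-1)^aJ_{a+b}J_aJ_b$.
\end{proof}

\subsection{Two reductions to a single integral}

For $0\le\theta<\pi/2$, put
\[
  A(\theta):=2\cos\theta,\qquad \rho(\theta):=\min\{A(\theta),1/A(\theta)\}.
\]
Thus $\rho=1/A$ on $[0,\pi/3]$ and $\rho=A$ on $[\pi/3,\pi/2)$.

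\begin{proposition}\label{prop:single}
We have
\begin{align}
  I(a,b)&=\frac{(-1)^a}{\pi b}\int_0^{\pi/2}\rho^{\,b}\cos\big((2a+b)\theta\big)\,d\theta,\label{eq:middle}\\
  I(a,b)&=\frac1{\pi(a+b)}\int_0^{\pi/2}\rho^{\,a+b}\cos\big((b-a)\theta\big)\,d\theta.\label{eq:top}
\end{align}
\end{proposition}

\begin{proof}
Neumann's formula~\cite[Eq.~10.9.26]{DLMF} states that
\[
  J_\mu(t)J_\nu(t)=\frac2\pi\int_0^{\pi/2}J_{\mu+\nu}(2t\cos\theta)\cos\big((\mu-\nu)\theta\big)\,d\theta,\qquad \mu+\nu>-1 .
\]
We also use the following case of the Weber--Schafheitlin formula~\cite[Eq.~10.22.56]{DLMF}:
\[
  \int_0^\infty J_m(At)J_m(t)\,\frac{dt}{t}=\frac{\min\{A,1/A\}^m}{2m},\qquad m>0,\quad A>0,\quad A\ne1 .
\]
Let $\mu,\nu$ be integers with $m=\mu+\nu\ge1$. Multiply Neumann's formula by $J_m(t)/t$ and integrate in $t$. Fubini's theorem applies because $|J_m|\le1$ and $J_m(t)/t$ is absolutely integrable. We obtain
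\[
  \int_0^\infty J_\mu(t)J_\nu(t)J_m(t)\,\frac{dt}{t}=\frac1{\pi m}\int_0^{\pi/2}\rho^{\,m}\cos\big((\mu-\nu)\theta\big)\,d\theta .
\]
The choice $(\mu,\nu)=(a+b,-a)$ gives~\eqref{eq:middle}, and $(\mu,\nu)=(b,a)$ gives~\eqref{eq:top}.
\end{proof}

\section{The leading terms}\label{sec:leading}

In this section and the next, $1\le a\le b$ and $b\ge2$. We do not assume that $a$ and $b$ are coprime. Put
\[
  d=b-a,\qquad L=2a+b,\qquad Q=a^2+ab+b^2,\qquad N=\tfrac12(b-a)(2a+b)(a+2b).
\]
For $(a,b)=(k,n-k)$, these values of $Q$ and $N$ agree with those in the introduction. Direct expansion gives
\begin{equation}\label{eq:QN}
  |\sqrt3\,b+iL|^2=4Q,\qquad \Im(\sqrt3\,b+iL)^3=L(9b^2-L^2)=8N .
\end{equation}
In particular,
\begin{equation}\label{eq:Nbound}
  0\le N\le Q^{3/2}.
\end{equation}

On $[0,\pi/2)$ define
\[
  h(\theta):=b\tan\theta-iL,\qquad g_1:=\frac1h,\qquad g_2:=\frac{h'}{h^3},\qquad R:=g_2' .
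\]
The function $h$ has no zeros. With $T=\tan\theta$ we have $h'=b(1+T^2)$ and $h''=2bT(1+T^2)$, so
\begin{equation}\label{eq:R}
  R=\frac{h''h-3(h')^2}{h^4}=-\frac{b(1+T^2)\big(b(3+T^2)+2iLT\big)}{(bT-iL)^4}.
\end{equation}
Note that $R$ is bounded, and that $g_1$ and $g_2$ tend to $0$ as $\theta\to\pi/2$.

\begin{proposition}\label{prop:lead}
We have
\[
  \left|I(a,b)-\frac{\sqrt3}{2\pi Q}\cos\frac{\pi d}{3}-\frac{N}{\pi Q^3}\sin\frac{\pi d}{3}\right|
  \le\frac1{\pi b}\int_0^{\pi/2}\rho^{\,b}\,|R|\,d\theta .
\]
\end{proposition}

\begin{proof}
Let $E(\theta):=A(\theta)^be^{iL\theta}$, so that $E'=-hE$. The integral in~\eqref{eq:middle} equals
\[
  K:=\Re\int_0^{\pi/3}E^{-1}\,d\theta+\Re\int_{\pi/3}^{\pi/2}E\,d\theta .
\]
Since $hg_1=1$ and $g_1'=-hg_2$,
\[
  \big(E^{-1}(g_1+g_2)\big)'=E^{-1}(1+R),\qquad \big(E(g_1-g_2)\big)'=-E(1+R).
\]
Integrate the first identity over $(0,\pi/3)$ and the second over $(\pi/3,\pi/2)$. The boundary term at $\pi/2$ vanishes. At $0$ we have $E=2^b$ and $h=-iL$, so the boundary term is purely imaginary and does not contribute to $K$. At $\pi/3$ we have $E=e^{i\omega}$, where $\omega:=\pi L/3$. Therefore
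\begin{align*}
  K&=\Re\Big[e^{-i\omega}(g_1+g_2)+e^{i\omega}(g_1-g_2)\Big]_{\theta=\pi/3}+K_0\\
   &=2\cos\omega\;\Re g_1(\pi/3)+2\sin\omega\;\Im g_2(\pi/3)+K_0,
\end{align*}
where $|K_0|\le\int_0^{\pi/2}\rho^{\,b}|R|\,d\theta$.

Now $h(\pi/3)=\sqrt3\,b-iL$ and $h'(\pi/3)=4b$. By~\eqref{eq:QN},
\[
  \Re g_1(\pi/3)=\frac{\sqrt3\,b}{4Q},\qquad \Im g_2(\pi/3)=\frac{4b\cdot8N}{(4Q)^3}=\frac{bN}{2Q^3}.
\]
Finally, $\omega=\pi a+\pi d/3$. Multiplying $K$ by $(-1)^a/(\pi b)$ gives the result.
\end{proof}

\section{The remainder}\label{sec:remainder}

We first bound the kernel $R$ pointwise. This is where $a\le b$ is used.

\begin{lemma}\label{lem:kernel}
We have
\[
  |R(\theta)|\le\frac{\sqrt3\,b}{Q^{3/2}}\times
  \begin{cases}
    A(\theta),&0\le\theta\le\pi/3,\\
    A(\theta)^{-2},&\pi/3\le\theta<\pi/2 .
  \end{cases}
\]
\end{lemma}

\begin{proof}
Put $U=\tan^2\theta$ and $\kappa=L^2/b^2$. Then
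\[
  1\le\kappa\le9,\qquad 4Q=b^2(3+\kappa),\qquad 1+U=4/A^2 .
\]
With $F:=(3+U)^2+4\kappa U$, formula~\eqref{eq:R} gives
\[
  |R|=\frac{(1+U)\sqrt F}{b^2(U+\kappa)^2}=\frac{b\sqrt\Xi}{2A^2Q^{3/2}},
  \qquad \Xi:=\frac{(3+\kappa)^3F}{(U+\kappa)^4}.
\]
It suffices to show that $\Xi\le12A^6$ for $U\le3$ and that $\Xi\le12$ for $U\ge3$.

Suppose $U\le3$. Since $\kappa\ge1$,
\[
  12(U+\kappa)-F=(3-U)(U+4\kappa-3)\ge0,\qquad \frac{3+\kappa}{U+\kappa}\le\frac4{U+1}=A^2 .
\]
Hence $\Xi\le12A^6$.

Suppose $U=3+V$ with $V\ge0$. Since $\kappa\le9$, the binomial theorem gives
\begin{align*}
  F&=12(3+\kappa)+(12+4\kappa)V+V^2\\
   &\le12(3+\kappa)+48V+\frac{72}{3+\kappa}V^2
   \le\frac{12(3+\kappa+V)^4}{(3+\kappa)^3}.
\end{align*}
Hence $\Xi\le12$.
\end{proof}

\begin{lemma}\label{lem:weights}
For every integer $m\ge1$,
\[
  S_m:=\int_0^{\pi/3}A^{-m}\,d\theta\le\frac{0.9}{m},\qquad
  \int_{\pi/3}^{\pi/2}A^{m-1}\,d\theta\le\frac1{\sqrt3\,m}.
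\]
\end{lemma}

\begin{proof}
On $[\pi/3,\pi/2]$ we have $|A'|\ge\sqrt3$, and $A$ decreases from $1$ to $0$. This proves the second bound.

For the first, $S_1=\frac12\log(2+\sqrt3)<0.66$ and $2S_2=\sqrt3/2<0.9$. The reduction formula for powers of the secant gives
\[
  mS_m=\frac{m}{4(m-1)}\Big(\sqrt3+(m-2)S_{m-2}\Big),\qquad m\ge3 .
\]
Thus $3S_3<\frac38(\sqrt3+0.66)<0.9$. For $m\ge4$, induction gives $mS_m\le\frac13(\sqrt3+0.9)<0.9$.
\end{proof}

\begin{proposition}\label{prop:mode}
For every integer $q\ge1$,
\begin{equation}\label{eq:mode}
  2Q\,I(qa,qb)=\frac{\sqrt3}{\pi}\,\frac{\cos(\pi qd/3)}{q^2}
  +\frac{2N}{\pi Q^2}\,\frac{\sin(\pi qd/3)}{q^3}+e_q,
\end{equation}
where
\[
  |e_q|\le\frac{5.12}{\pi(b-1)\sqrt Q}\cdot\frac1{q^4}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:kernel}, and then Lemma~\ref{lem:weights} with $m=b-1$. The error in Proposition~\ref{prop:lead} is then at most
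\[
  \frac{\sqrt3}{\pi Q^{3/2}}\left(\int_0^{\pi/3}A^{1-b}\,d\theta+\int_{\pi/3}^{\pi/2}A^{b-2}\,d\theta\right)
  \le\frac{0.9\sqrt3+1}{\pi(b-1)Q^{3/2}}
  \le\frac{2.56}{\pi(b-1)Q^{3/2}} .
\]
Now replace $(a,b)$ by $(qa,qb)$. This multiplies $d$, $Q$ and $N$ by $q$, $q^2$ and $q^3$, respectively. Since $qb-1\ge q(b-1)$, the claim follows.
\end{proof}

\section{The leading terms determine the sign}\label{sec:sign}

We return to the coprime pair $(a,b)=(k,n-k)$ with $a\le b$. If $b\ge2$, Propositions~\ref{prop:gamma} and~\ref{prop:mode} show that the resonant modes are $O(q^{-2})$. Proposition~\ref{prop:res} therefore applies and yields~\eqref{eq:series}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Here $b>a$, so $b\ge2$. Insert~\eqref{eq:mode} into~\eqref{eq:series}. Since $\sigma=\pm1$, identity~\eqref{eq:phase} gives
\[
  Q\Delta=-\frac{\sqrt3}{\pi}\sum_{q\ge1}\frac{\cos(\pi qj/3)}{q^2}
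  -\frac{2N}{\pi Q^2}\sum_{q\ge1}\frac{\sin(\pi qj/3)}{q^3}-\sum_{q\ge1}\sigma^qe_q .
\]
For $0\le\tau\le1$ we have the Fourier expansions of the Bernoulli polynomials,
\[
  \sum_{q\ge1}\frac{\cos2\pi q\tau}{q^2}=\pi^2\Big(\tau^2-\tau+\frac16\Big),\qquad
  \sum_{q\ge1}\frac{\sin2\pi q\tau}{q^3}=\frac{2\pi^3}{3}\,\tau\Big(\tau-\frac12\Big)(\tau-1).
\]
Taking $\tau=j/6$ produces the entries of~\eqref{eq:table}. Since $5.12\,\zeta(4)/\pi<1.77$, we obtain
\begin{equation}\label{eq:final}
  Q\Delta=\alpha_j+\beta_j\frac{N}{Q^2}+\mathcal E,\qquad |\mathcal E|\le\frac{1.77}{(b-1)\sqrt Q}.
\end{equation}
Dividing by $Q$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:large}
If $b\ge4$, then $\Delta$ has the sign of $\alpha_j$.
\end{lemma}

\begin{proof}
The table~\eqref{eq:table} shows that
\[
  |\alpha_j|\ge\frac{\sqrt3\pi}{36}>0.151,\qquad |\beta_j|\le\frac{5\pi^2}{81}<0.61 .
\]

Suppose $j\not\equiv2\pmod3$. Then $\alpha_j\beta_j\ge0$, so the first two terms in~\eqref{eq:final} do not have opposite signs. Since $Q\ge21$,
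\[
  |\mathcal E|\le\frac{1.77}{3\sqrt{21}}<0.13<|\alpha_j| .
\]

Suppose $j\equiv2\pmod3$, that is, $b-a\equiv2\pmod3$. By coprimality, either $(a,b)=(3,5)$ and $Q=49$, or $b\ge6$ and $Q\ge43$. By~\eqref{eq:Nbound} and~\eqref{eq:final},
\[
  |Q\Delta-\alpha_j|\le\frac1{\sqrt Q}\Big(0.61+\frac{1.77}{b-1}\Big).
\]
The right side is at most $1.0525/7<0.151$ in the first case, and at most $0.964/\sqrt{43}<0.148$ in the second.
\end{proof}

The pairs with $b\le3$ are $(1,1)$, $(1,2)$, $(1,3)$ and $(2,3)$. Two of them have $d=1$.

\begin{lemma}\label{lem:adjacent}
If $(a,b)=(1,2)$ or $(2,3)$, then
\[
  I(a,b)>\sum_{q\ge2}|I(qa,qb)| .
\]
Consequently $\Delta$ has the sign of $\alpha_j$.
\end{lemma}

\begin{proof}
Since $d=1$, the integrand in~\eqref{eq:top} is nonnegative. We keep only $0\le\theta\le\pi/3$ and use
\[
  \int_0^{\pi/3}\sec^2\theta\,d\theta=\sqrt3,\qquad \int_0^{\pi/3}\sec^4\theta\,d\theta=2\sqrt3 .
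\]
This gives $I(1,2)\ge\sqrt3/(24\pi)$ and $I(2,3)\ge\sqrt3/(80\pi)$.

For the tail, note that
\[
  \sum_{q\ge2}\frac{|\cos(\pi q/3)|}{q^2}=\frac{\zeta(2)-1}{2}+\frac{\zeta(2)}{18}<0.414,\qquad
  \sum_{q\ge2}\frac{|\sin(\pi q/3)|}{q^3}\le\frac{\sqrt3}{2}\big(\zeta(3)-1\big)<0.1751,
\]
and that $\zeta(4)-1<0.0824$. Proposition~\ref{prop:mode} therefore gives
\[
  2Q\sum_{q\ge2}|I(qa,qb)|<0.229+0.112\,\frac{N}{Q^2}+\frac{0.135}{(b-1)\sqrt Q}.
\]
The resulting bounds are
\[
\begin{array}{c|cc|cc}
 (a,b)&Q&N&2Q\,I(a,b)&2Q\sum_{q\ge2}|I(qa,qb)|\\ \hline
 (1,2)&7&10&>0.321&<0.304\\
 (2,3)&19&28&>0.261&<0.254
\end{array}
\]
This proves the inequality. By~\eqref{eq:series}, $\Delta$ has the sign of $-\sigma$. By~\eqref{eq:phase}, $j=1$ if $\sigma=1$, and $j=4$ if $\sigma=-1$. Since $\alpha_1<0<\alpha_4$, the signs agree.
\end{proof}

\begin{lemma}\label{lem:small}
If $(a,b)=(1,1)$ or $(1,3)$, then $\Delta$ has the sign of $\alpha_j$.
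\end{lemma}

\begin{proof}
By Lemma~\ref{lem:G}, one polynomial for each value of $\eps$ suffices. We use only that $1.381<\lambda<1.4$.

For $(a,b)=(1,1)$, the polynomials $z^2+z+1$ and $z^2+z-1$ have $j=0$ and $j=3$. Their measures are $1<\lambda$ and $(1+\sqrt5)/2>\lambda$, as required.

For $(a,b)=(1,3)$ and $\eps=1$, we have $j=2$. Factor over the reals:
\[
  z^4+z+1=(z^2+sz+t)(z^2-sz+1/t).
\]
Comparing coefficients gives $t+1/t=s^2$ and $s(1/t-t)=1$. Thus $t>0$, and after exchanging the factors we may assume $t\ge1$. Eliminating $s$ gives
\[
  (t+1/t)(t-1/t)^2=1 .
\]
The left side increases for $t\ge1$, and it equals $42624/42875<1$ at $t=7/5$. Since $t$ is a product of two roots, $M(z^4+z+1)\ge t>1.4>\lambda$.

For $(a,b)=(1,3)$ and $\eps=-1$, we have $j=5$. The polynomial $z^4+z-1$ has the same measure as $z^4-z^3-1$. The derivative $z^2(4z-3)$ of the latter changes sign once on the real line, so there are at most two real roots. Sign changes locate one in $(-1,-0.8)$ and one, say $x_0$, in $(1.3,1.381)$; for the upper endpoint, $1.381^3\cdot0.381>1.003$. The product of all four roots has modulus $1$. The two nonreal roots therefore have squared modulus less than $1/(0.8\cdot1.3)<1$. Hence the measure is $x_0<1.381<\lambda$.
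\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the reduction in Section~\ref{sec:modes}, we may assume $a\le b$. Lemmas~\ref{lem:large}, \ref{lem:adjacent} and~\ref{lem:small} cover every coprime pair, so $\Delta$ is nonzero and has the sign of $\alpha_j$. Now $\alpha_j<0$ exactly for $j\in\{0,1,5\}$. The value $j=0$ means that $\eps=1$ and $3\mid n+k$. The values $j=1,5$ mean that $\eps=-1$ and $3\nmid n+k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:res}]
The substitution $z\mapsto z^g$ preserves $M(f)$ and raises $|\Res(f,f^*)|$ to the power $g$. We may therefore assume $\gcd(n,k)=1$ and, by symmetry, $a\le b$. We claim that
\begin{equation}\label{eq:resultant}
  |\Res(f,f^*)|=2-2\cos(\pi j/3).
\end{equation}
For $n=2$ the resultant has modulus $0$ if $v=1$ and $4$ if $v=-1$, in agreement with~\eqref{eq:resultant}.

Let $n\ge3$, so that $d\ge1$. We have $f-vf^*=uz^a(1-vz^d)$, and the product of the roots of $f$ has modulus $1$. Hence
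\[
  |\Res(f,f^*)|=\prod_{f(\xi)=0}|\xi^d-v|=\prod_{\zeta^d=v}|f(\zeta)| .
\]
If $\zeta^d=v$ and $x=-uv\zeta^a$, then $f(\zeta)=v(x^2-x+1)$ and $x^d=\sigma$. Since $\gcd(a,d)=1$, the number $x$ runs over all solutions of $x^d=\sigma$. The product is therefore $|e^{i\pi d/3}-\sigma|^2$, and~\eqref{eq:resultant} follows from~\eqref{eq:phase}.

The right side of~\eqref{eq:resultant} is at most $1$ exactly for $j\in\{0,1,5\}$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
By~\eqref{eq:Nbound} and~\eqref{eq:final}, $Q\Delta=\alpha_j+O(Q^{-1/2})$. For each coprime pair $(a,b)$, both values of $\eps$ occur. They give $j\in\{0,3\}$ if $a\equiv b\pmod3$. Otherwise they give $j\in\{1,4\}$ or $j\in\{2,5\}$.

The region $\{0\le a\le b,\ Q\le X\}$ has area $\pi X/(6\sqrt3)$. By M\"obius inversion it contains $(1+o(1))X/(\sqrt3\pi)$ coprime pairs, equidistributed among the eight nonzero classes modulo $3$. Two of these classes have $a\equiv b$. Taking $X=(1+o(1))|\alpha_j|/\delta$ in each class, we obtain
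\[
  \delta\,\mathcal N_-(\delta)\to\frac14\cdot\frac16+\frac34\cdot\frac1{36}=\frac1{16},\qquad
  \delta\,\mathcal N_+(\delta)\to\frac14\cdot\frac1{12}+\frac34\cdot\frac1{18}=\frac1{16}.\qedhere
\]
\end{proof}

\appendix

\section{AI usage}

An AI system produced the argument and the text of this paper. The proof uses no computer calculation: each numerical inequality is an evaluation of the displayed constants to a few decimal places. The argument has not been formally verified.

\begin{thebibliography}{9}

\bibitem{Bo} D.~W. Boyd, Speculations concerning the range of Mahler's measure, \emph{Canad. Math. Bull.} \textbf{24} (1981), 453--469.

\bibitem{Co} J.~D. Condon, Asymptotic expansion of the difference of two Mahler measures, \emph{J. Number Theory} \textbf{132} (2012), 1962--1983.

\bibitem{Du} W.~Duke, A combinatorial problem related to Mahler's measure, \emph{Bull. Lond. Math. Soc.} \textbf{39} (2007), 741--748.

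\bibitem{Fl} V.~Flammang, The Mahler measure of trinomials of height 1, \emph{J. Aust. Math. Soc.} \textbf{96} (2014), 231--243.

\bibitem{La} W.~M. Lawton, A problem of Boyd concerning geometric means of polynomials, \emph{J. Number Theory} \textbf{16} (1983), 356--362.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{P} G.~Pan, C.~You, H.~Wang, J.~Zhou, W.~Zhang and Y.~Chen, Mockenhaupt's three-term Hardy--Littlewood majorant conjecture, arXiv:2609.09740 (2026).

\bibitem{Sm} C.~J. Smyth, On measures of polynomials in several variables, \emph{Bull. Austral. Math. Soc.} \textbf{23} (1981), 49--63.

\bibitem{VG} J.-L. Verger-Gaugry, On the conjecture of Lehmer, limit Mahler measure of trinomials and asymptotic expansions, \emph{Unif. Distrib. Theory} \textbf{11} (2016), 79--139.

\end{thebibliography}

\end{document}
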